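\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\p{\partial}
\def\na{\nabla}
\def\ep{\epsilon}
\def\vp{\varphi}
\def\lan{\langle}
\def\ran{\rangle}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\sI{\mathscr I}
\def\sH{\mathscr H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\Ric{\mathrm{Ric}}

\begin{document}

\title[Eternal flows and translating solitons in spacetimes]
{Eternal spacelike mean curvature flows and translating solitons in asymptotically flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spacelike mean curvature flow with boundary on null infinity and on event horizons, in uniformly asymptotically flat spacetimes with the timelike convergence condition. Without symmetry or smallness assumptions, we show that a time function on the future boundary extends canonically to a foliation of the spacetime by an eternal mean curvature flow, and that this flow attracts every flow with the same boundary values. In stationary spacetimes, including the Kerr exterior, we obtain globally stable translating solitons with an arbitrary continuous cut of null infinity.
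\end{abstract}

\maketitle

\section{Introduction}

Let $(N,g)$ be a time-oriented Lorentzian manifold of dimension $n+1\ge3$. We write $\lan\ ,\ \ran$ for $g$, and $D$ for its connection and gradient. A smooth function is \emph{temporal} if its gradient is timelike and past-pointing. For a spacelike hypersurface with future unit normal $\nu$, put $h_{ij}=\lan D_{e_i}\nu,e_j\ran$ and $H=\sum_ih_{ii}$. A family $M_t$ of such hypersurfaces moves by mean curvature if
\begin{equation}\label{MCF}
\left(\frac{dX}{dt}\right)^{\perp}=H\nu.
\end{equation}
If $\xi$ is a Killing field, a \emph{translating soliton} is a spacelike hypersurface satisfying
\begin{equation}\label{tsl}
H=-\lan\nu,\xi\ran.
\end{equation}
Its images under the flow of $\xi$ solve \eqref{MCF}.

In Minkowski space the rotationally symmetric soliton was found by Ecker \cite{E2} and analyzed by Jian \cite{J}. Ding \cite{D} constructed a unique entire soliton asymptotic to $|x|+F(x/|x|)$ for every $F\in C^2(\Sp^{n-1})$, that is, for every $C^2$ cut of null infinity. This parallels the work of Treibergs \cite{T} on constant mean curvature. The motivation given in \cite{J}\cite{D}, and attributed there to \cite{E2}, comes from general relativity. The translates of a soliton fill Minkowski space with hypersurfaces that are very close to outgoing null hypersurfaces, and one would like to have such foliations in curved spacetimes.

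In curved spacetimes, the flow has been used to find hypersurfaces of prescribed mean curvature which are compact \cite{EH}\cite{E3} or end at spatial infinity \cite{E1}\cite{K}\cite{CW}. Tam \cite{Ta2} studied a prescribed mean curvature flow of noncompact hypersurfaces. Solitons have been investigated in Lorentzian products and warped products \cite{ALO}\cite{FMS}. Constant mean curvature hypersurfaces which reach null infinity were obtained by Andersson and Iriondo \cite{AI} in asymptotically Schwarzschild spacetimes, and by Tam \cite{Ta1} near a given cut in the Schwarzschild spacetime. We know of no earlier construction of solitons, or of flows, with prescribed values at the null infinity of a general curved spacetime.

In the present paper we construct the desired foliations. A Killing field is not needed: the right substitute for a soliton is an eternal flow whose motion along null infinity is prescribed.

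Let $\overline\Si$ be a compact connected $n$-manifold with boundary, and let $\Si$ be its interior. Put $N=\R\times\Si$ and $\p N=\R\times\p\overline\Si$, with points $(u,y)$. The components of $\p N$ are divided into \emph{null infinity} $\sI\ne\emptyset$ and the \emph{horizon} $\sH$, which may be empty. Let $g$ be smooth on $N\cup\sH=\R\times\Si'$. We call $(N,g)$ \emph{admissible} if the following conditions hold.

\begin{itemize}
\item[(A1)] Near each component of $\sI$, $\overline\Si$ is the radial compactification of $\{x\in\R^n\mid r=|x|\ge R_0\}$. Let $\eta$ be the Minkowski metric in the coordinates $(x^0,x)=(u+r,x)$, and let $L=\p_0+\p_r$ in these coordinates. For some $\delta\in(0,\frac12]$,
$$g-\eta=O_1(r^{-\frac12-\delta}),\qquad g(L,L)=O_1(r^{-1-2\delta}).$$
Here $O_1(r^{-a})$ means that a function and its first coordinate derivatives are bounded by $Cr^{-a}$, uniformly in $u$.
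\item[(A2)] If $\rho=\rho(y)\ge0$ is a defining function of $\sH$, then $D\rho$ is null and future-pointing on $\sH$.
\item[(A3)] $r$ has a smooth nonnegative extension to $\Si'$, vanishing near $\sH$, such that $s=u+r$ is temporal. For compact $K\subset\Si'$, the tensors $g$ and $g^{-1}$ are bounded with all derivatives in product charts of $\R\times K$, and $\lan Ds,Ds\ran\le-c(K)<0$ there.
\item[(A4)] For compact $K\subset\Si$ there are $T>0$ and a compact $K'\subset\Si$ such that any $p,q\in\R\times K$ with $s(q)\ge s(p)+T$ are joined by a causal curve in $\R\times K'$.
\item[(A5)] $\Ric(V,V)\ge0$ for all timelike $V$.
\end{itemize}

Condition (A1) allows radiation and does not ask for a smooth conformal compactification. For $n=3$, a metric in Bondi--Sachs form has $g(L,L)=0$, so (A1) holds if the usual $1/r$ fall-off is uniform in $u$. Condition (A4) is a version of Bartnik's interior condition \cite{B1}. Minkowski space is admissible, and so is the exterior of every Kerr--Newman black hole, extremal or not (see the Appendix).

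Let $Z=\p_u$ on $\sI$ and $Z=D\rho$ on $\sH$. This is the null generator of $\p N$. A smooth function $\psi$ on $\p N$ is \emph{regular} if $\psi-u$ is bounded with all derivatives and $\inf Z\psi>0$. A \emph{boundary time} is a uniform limit $\vp$ of regular functions $\psi_j$ with $\inf_j\inf Z\psi_j>0$. For instance, on $\sI$ one may take $\vp=u-F(y)$ with any continuous $F$.

A \emph{slice} is a nonempty smooth achronal spacelike hypersurface without boundary, closed in $N$, on which $u$ is bounded. It \emph{spans} the cut $\{\vp=t\}\subset\p N$ if all its limit points on $\p N$ lie in this cut. A \emph{flow with boundary time $\vp$} on an interval $I$ is a family of slices $M_t$ with the following properties. Its track $\{(p,t)\mid p\in M_t\}$ is closed in $N\times I$. It is a smooth solution of \eqref{MCF} in the interior of $I$. On the track over each compact subinterval, $u$ is bounded and $\vp-t\to0$ uniformly at $\p N$.

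\begin{theorem}\label{main}
Let $(N,g)$ be admissible and let $\vp$ be a boundary time. There is exactly one flow $(M_t)_{t\in\R}$ with boundary time $\vp$ on whose track $u-t$ is bounded. It has $H>0$ and foliates $N$. More precisely, $M_t=\{\cT=t\}$ for a smooth temporal function $\cT$ on $N$, and $\cT-\vp\to0$ uniformly at $\p N$. For two boundary times,
$$\sup_N|\cT-\cT'|\le\sup_{\p N}|\vp-\vp'|.$$
\end{theorem}

This foliation describes the long time behavior of every solution. In the next theorem no bound on the curvature or on the normal of the initial slice is assumed.

\begin{theorem}\label{stable}
Every slice $M'_0$ spanning $\{\vp=0\}$ is the initial slice of exactly one flow $(M'_t)_{t\ge0}$ with boundary time $\vp$, and
$$\lim_{t\to\infty}\ \sup_{M'_t}|\cT-t|=0.$$
\end{theorem}

In the stationary case we get solitons.

\begin{theorem}\label{soliton}
Let $(N,g)$ be admissible, and suppose that $\xi=\p_u$ is a Killing field. Let $F$ be a continuous function on $\p\overline\Si$ which, as a function on $\p N$, is constant along each generator of $\sH$. Then exactly one slice spanning $\{u=F\}$ solves \eqref{tsl}. Its translates foliate $N$, and they attract all flows with boundary time $u-F$.
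\end{theorem}

There is no restriction on $F$ at $\sI$, and $\xi$ may be spacelike in an ergoregion. At the horizon, $F$ is arbitrary for Schwarzschild and axisymmetric for Kerr. In Minkowski space Theorem \ref{soliton} contains the existence and uniqueness statements of \cite[Theorem 5.3]{D}. In \S7 we also show that, when $u$ is an optical function and $\vp=u$, the leaves approach the outgoing null cones exponentially fast.

Our hypotheses are uniform for all $u\in\R$. They do not cover the formation of a black hole, and we do not verify them here for the solutions produced by the nonlinear stability theorems.

The main difficulty is that the boundary moves at infinity. This makes $H$ unbounded already for the Minkowski solitons \cite{D}, and a limit of approximate solutions could be null. We push compact hypersurfaces forward by a force which acts only in the past of the prescribed cuts. The force preserves a lower bound for $H$. With a future cutoff function, this one-sided bound suffices for Bartnik's gradient estimate \cite{B1}\cite{B2}, provided that the limit does not touch the boundary of the past of the cut. We exclude such contact by a redshift estimate along light rays (Lemma \ref{U}) and a local barrier (Lemma \ref{Converge}). This step is a parabolic counterpart of the light ray lemmas in \cite[Theorem 3.2]{BS} and \cite[Lemma 3.2]{D}. A height estimate which is uniform in time then allows us to start the flow at $t=-\infty$. Uniqueness and convergence follow by taking limits of time translates and using the strong maximum principle, as is customary for fronts of reaction-diffusion equations (see \cite{BH}).

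\section{Barrier functions and the retarded time}

From now on $(N,g)$ is admissible and $\vp$ is a boundary time. We use standard causality theory as in \cite{BEE}\cite{W}, and $d$ is the Lorentzian distance. A \emph{collar} is a set $\{r\ge R\}\cup\{\rho\le\rho_0\}\subset N$ with $R$ large and $\rho_0$ small. A \emph{modulus} is a continuous function $\omega(y)\ge0$ on $\Si$ which tends to $0$ at $\p\overline\Si$. We extend $\vp-u$ to be independent of $r$ and $\rho$ near $\p N$, and cut it off further inside by a fixed function of $y$. Regular functions are extended in the same way.

For a function $\Psi$ with $W=-\lan D\Psi,D\Psi\ran>0$, let $\cL\Psi$ be the trace of $D^2\Psi$ on $(D\Psi)^\perp$. Thus
\begin{equation}\label{L}
\cL\Psi=\Box\Psi-\tfrac12D\Psi(\log W).
\end{equation}
If $M_t$ moves with velocity $(H+f)\nu$, and $\na$, $\Delta$ are its gradient and Laplacian, then any function $\Psi$ on $N$ satisfies
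\begin{equation}\label{heat}
(\p_t-\Delta)\Psi=f\,\nu(\Psi)-\mathrm{tr}_{M_t}D^2\Psi.
\end{equation}
At a point where $\na\Psi=0$ and $D\Psi\neq0$, the last trace is $\cL\Psi$.

\begin{lemma}\label{barrier}
Let $\psi$ be regular and $A\ge1$. There are arbitrarily thin collars $\cU$ and smooth functions $b=b(y)\in[0,A]$ on $\cU$, with $b\to0$ at $\p N$ and $b=A$ on the inner boundary of $\cU$, such that
$$\psi-b\ \text{ is temporal},\qquad \cL(\psi-b)\ge-\tfrac12\qquad\text{in }\cU.$$
Moreover, for each small $\kappa>0$, the gradient of $u+\kappa\log\rho$ is spacelike on some set $\{\rho\le\rho_0\}$.
\end{lemma}

\begin{proof}
Put $\Psi=\psi-b$. Near $\sI$ take $b=A(R/r)^\delta$ and $\beta=-b'$, so that $\delta r^{-1-\delta}\le\beta\le\delta A/R$. We have $d\Psi=\psi_u\,du+\beta\,dr+O_1(r^{-1})$, where the error is the angular part of $d\psi$. By (A1), $\lan Du,Du\ran=O_1(r^{-1-2\delta})$. Hence, as $R\to\infty$,
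$$W=2\beta\psi_u-\beta^2+O_1(r^{-1-2\delta})+\beta\,O_1(r^{-\frac12-\delta})=2\beta\big(\psi_u+o_1(1)\big).$$
Also $D\Psi=-\psi_uL+o(1)$, $L\psi_u=0$, and $\Box\Psi=\psi_{uu}\lan Du,Du\ran+o(1)=o(1)$. So $\Psi$ is temporal, and $\cL\Psi=o(1)$ by \eqref{L}.

Near $\sH$ take $b=\kappa\log(1+\rho/\rho_1)$ with $\kappa\le1$, where $\rho_1\le\rho_0$ is determined by $b(\rho_0)=A$. Now let $\beta=b'$. Then $\beta'=-\beta^2/\kappa$, $\beta\rho\le\kappa$ and $\beta\ge\kappa/(2\rho_0)$. Put $\alpha=\lan D\psi,D\rho\ran$ and $e=\lan D\rho,D\rho\ran$. For small $\rho_0$ we have $\alpha\ge c>0$. Since $D\rho$ is null and tangent along $\sH$, both $e$ and $D\rho(e)$ are $O(\rho)$. With constants independent of $\kappa$, and for $\beta\ge1$,
\begin{equation*}\aligned
W&=2\beta\alpha-\beta^2e-\lan D\psi,D\psi\ran=2\beta\big(\alpha+O(\kappa)+O(\beta^{-1})\big),\\
D\Psi(W)&=-2\kappa^{-1}\beta^2(\alpha-\beta e)^2+O(\beta^2),\\
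\Box\Psi&=\Box\psi-\beta\Box\rho+\kappa^{-1}\beta^2e=O(\beta).
\endaligned\end{equation*}
Choose first $\kappa$ and then $\rho_0$ small. Then $W>0$ and $\cL\Psi\ge\beta(c/\kappa-C)\ge0$. As $\lan D\rho,Ds\ran\ge c$ near $\sH$, we have $\lan D\Psi,Ds\ran<0$, so $\Psi$ is temporal. The formula for $W$, with $\psi=u$ and $\beta$ replaced by $-\kappa/\rho$, gives the last assertion.
\end{proof}

\begin{lemma}\label{causal}
There is a temporal function $G$ on $N$ with $G-u$ bounded. The spacetime $N$ is globally hyperbolic, the sets $J^-(K)\cap\{u\ge a\}$ are compact for compact $K\subset N$, and $u\to-\infty$ along past-inextendible causal curves.
\end{lemma}

\begin{proof}
By (A1), $du+\beta\,dr$ is timelike if $r$ is large and $r^{-1-\delta}\le\beta\le1$. So we can continue $s$ into the ends as $u+\int\beta\,dr$, with an integrable $\beta(r)$. This gives $G$.

Causal curves parametrized by $s$ have bounded coordinate speed. For large $C$ the field $D\rho-C\rho Ds$ is future causal near $\sH$, so $d\rho/ds\le C\rho$ along these curves. Therefore a past-directed causal curve from $K$ stays in a compact subset of $N$ as long as $s\ge a$. Since $u\le s$, the remaining assertions follow from the limit curve theorem.
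\end{proof}

Define the \emph{retarded time} of $p\in N$ by
\begin{equation}\label{defU}
U(p)=\inf_\gamma\ \limsup_{\gamma}\vp.
\end{equation}
Here $\gamma$ runs over the future-inextendible causal curves in $N$ starting at $p$, and the upper limit is taken at the future end. Clearly $U$ is nondecreasing along causal curves. Fix a future timelike field $E$ on $N\cup\sH$ with $E=\p_0$ for large $r$, and write $p\mapsto p^\sigma$ for its flow.

\begin{lemma}\label{U}
{\rm(i)} $|U-\vp|\le\omega_0$ for some modulus $\omega_0$. There is $A_0$ such that, if $A\ge A_0$ and $|\psi-\vp|\le\ep$ in Lemma \ref{barrier}, then $U\ge\psi-b-\ep$ in $\cU$.

{\rm(ii)} $U$ is lower semicontinuous, and the infimum in \eqref{defU} is attained.

{\rm(iii)} For every $p$ there is $C$ with $U(p^{-\sigma})\le U(p)-\sigma/C$ for all small $\sigma>0$. In particular $p\ll q$ implies $U(p)<U(q)$.
\end{lemma}

\begin{proof}
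(i) The function $G$ shows that $U\ge\vp-A_0$ for some $A_0\ge1$. Along a causal curve from $p\in\cU$, the function $\psi-b$ increases as long as the curve stays in $\cU$. If it never leaves, then $\limsup\vp\ge(\psi-b)(p)-\ep$. If it leaves at $p'$, then
$$\limsup\vp\ge\vp(p')-A_0\ge(\psi-b)(p')-\ep\ge(\psi-b)(p)-\ep.$$
This proves the lower bounds. For the upper bound, follow $-Ds$ from a point near $\sH$; it reaches $\sH$ after a parameter $O(\rho)$. From a point near $\sI$ follow the timelike radial curve $u=u(p)+r(p)^{-\delta}-r^{-\delta}$. Since $\vp$ is uniformly continuous, $U\le\vp+o(1)$ uniformly at $\p N$. By (A4), $U-\vp$ is bounded above on $N$.

(ii) Let $p_j\to p$, and let $\gamma_j$ start at $p_j$ with $\limsup\vp\le a+1/j$. Then $\vp-\omega_0\le U\le a+1/j$ on $\gamma_j$. So $\vp-\omega_0\le a$ on a future-inextendible limit curve $\gamma$ from $p$. In particular $u$ is bounded on $\gamma$. Either $s$ is bounded on $\gamma$ and $\gamma$ ends on $\sH$, or $r=s-u\to\infty$. In both cases $\limsup_\gamma\vp\le a$.

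(iii) Let $\gamma$ be a minimizer from $p$, parametrized by $s$. Let $g^\sigma$ be the pullback of $g$ by $q\mapsto q^{-\sigma}$. We claim that there are $c>0$ and a bounded integrable function $m(s)>0$ such that, for small $\sigma\ge0$,
\begin{equation}\label{red}
g^\sigma(\gamma',\gamma')\le\sigma m,\qquad g^\sigma(\gamma',E)\le-c.
\end{equation}
This is clear on bounded intervals of $s$, which settles the case where $\gamma$ ends on $\sH$. If $r\to\infty$, write $\gamma'=L+v$ with $dx^0(v)=0$. Then $v$ is bounded, $u'=-v\cdot x/r$, and
$$0\ge g(\gamma',\gamma')\ge-2u'+|v|^2-Cr^{-1-2\delta}-Cr^{-\frac12-\delta}|v|.$$
As $u$ is bounded and $r=s+O(1)$, it follows that $\int|v|^2ds<\infty$. By (A1),
$$|(\p_0g)(\gamma',\gamma')|\le C(r^{-1-2\delta}+|v|^2)$$
along the whole $x^0$-line through $\gamma(s)$. This proves \eqref{red}.

Let $a(s)\ge1$ solve $a'=-ma/c$, with $a\to1$ at the future end, and put $\gamma_\ep(s)=\gamma(s)^{-\ep a(s)}$. By \eqref{red},
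$$\lan\gamma_\ep',\gamma_\ep'\ran\le\ep am-2c\ep|a'|<0.$$
If $r\to\infty$, the curve $\gamma_\ep$ lowers $\limsup\vp$ by at least $c'\ep$. If $\gamma$ ends at $x\in\sH$, then $\gamma_\ep$ ends at $x^{-\ep}$. Since $E-c''Z$ is timelike for small $c''>0$, we can continue $\gamma_\ep$ by a timelike segment to the point of $\sH$ at parameter $-c''\ep$ along $Z$ from $x$. Again $\vp$ is lowered by at least $c'\ep$.
\end{proof}

\section{Slices and comparison principles}

\begin{lemma}\label{slice}
Let $M$ be a slice. Then $\p I^+(M)=M$ and $N=I^-(M)\cup M\cup I^+(M)$. The slice is acausal, meets every line $\R\times\{y\}$, and has no compact component. If it spans $\{\vp=t\}$, then $U\ge t$ on $M$.
\end{lemma}

\begin{proof}
A future causal curve from $M$ enters $I^+(M)$ at once and stays there, so $M$ is acausal. A point of $\p I^+(M)\setminus M$ lies on a null geodesic in $\p I^+(M)$ which either starts on $M$ or is past-inextendible \cite[Theorem 8.1.6]{W}. The first case has just been excluded. The second contradicts Lemma \ref{causal}, since $G$ is bounded below on $I^+(M)$. Hence $\p I^+(M)=M$.

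By (A4), every point is joined to $I^+(M)$ by a future timelike curve, which gives the decomposition of $N$. Each line $\R\times\{y\}$ starts outside $I^+(M)$ and ends inside, so it meets $M$. Thus no slice is compact. A compact component would itself be a slice.

Suppose that $M$ spans $\{\vp=t\}$ and $U(p)<t-\ep$ at some $p\in M$. Choose a collar in which $\vp>t-\ep$ on $M$. A minimizer from $p$ contains a point $z\in I^+(M)$ of this collar with $\vp(z)<t-\ep$. Move $z$ along $-Z$, keeping $r$ or $\rho$ fixed. Then $\vp$ decreases to $-\infty$, so the path leaves $I^+(M)$ without meeting $M$. This is impossible.
\end{proof}

In the next two lemmas $M_t$, $t\in[t_0,t_1]$, is of one of two kinds. Either it is a flow with boundary time $\vp$, and then $f=0$ and $\Gamma=\emptyset$. Or it consists of compact hypersurfaces with fixed boundary $\Gamma$ and moves with velocity $(H+f)\nu$ for $t>t_0$, where
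\begin{equation}\label{force}
f\ge0,\qquad f(p,t)=0\ \text{ if }\ U(p)\ge t.
\end{equation}

\begin{lemma}\label{collar}
Let $\psi,\ep,b,\cU$ be as in Lemma \ref{U}{\rm(i)}, and put $\Phi=\psi-b-\ep-t$. If $a\ge0$ and $\Phi\le a$ where $M_t$ meets the inner boundary of $\cU$, then
$$\Phi\le\max\Big\{a,\ \sup_{M_{t_0}\cap\,\cU}\Phi-\tfrac12(t-t_0)\Big\}\qquad\text{on }M_t\cap\cU.$$
\end{lemma}

\begin{proof}
Where $\Phi>0$ we have $U>t$, hence $f=0$. At a positive interior spatial maximum, \eqref{heat} gives $\p_t\Phi\le-1-\cL(\psi-b)\le-\frac12$. On $\Gamma$ we have $\p_t\Phi=-1$, and $\limsup\Phi\le0$ at $\p N$. The maximum principle finishes the proof.
\end{proof}

\begin{lemma}\label{distance}
The inequality $\lambda(t)^2\le\lambda(t_0)^2+2n(t-t_0)$ holds in each of the following cases:

{\rm(i)} $\lambda(t)=\sup_{M_t}d(q,\cdot)$, where $M_t$ is compact, $U(q)>t_1$ and $\Gamma\cap I^+(q)=\emptyset$;

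{\rm(ii)} $\lambda(t)=\sup_{M_t}d(\cdot,q)$, where $\Gamma\cap I^-(q)=\emptyset$.
\end{lemma}

\begin{proof}
If (i) fails, then for some $\ep>0$ the function $d(q,\cdot)^2-(2n+\ep)t$ takes its maximum on the track at a point $(p,t)$ with $t>t_0$ and $d(q,p)>0$. There $f=0$. Following Calabi's device, take $q'$ close to $q$ on a maximal geodesic from $q$ to $p$. Then $\Psi=d(q,q')+d(q',\cdot)$ is smooth near $p$ and touches $d(q,\cdot)$ from below at $p$. By (A5) and the Raychaudhuri equation, $\cL\Psi\ge-n/d(q',p)$ at $p$. So \eqref{heat} gives $\p_t\Psi^2\le2n\,d(q,p)/d(q',p)<2n+\ep$, a contradiction.

Case (ii) is the time reverse. The maximum exists by Lemma \ref{causal}, and now $f\nu(\Psi)\le0$.
\end{proof}

\begin{lemma}\label{unique}
Two flows $M_t,M'_t$ on $[t_0,\infty)$ with the same boundary time and the same initial slice coincide.
\end{lemma}

\begin{proof}
Fix $\ep,\sigma>0$ and $t_1>t_0$. Consider $d(x,x')-\sigma(t-t_0)$ for $x\in M_{t+\ep}$, $x'\in M'_t$ and $t\in[t_0,t_1]$. If $d(x,x')>0$, then $U(x')\ge U(x)\ge t+\ep$ by Lemma \ref{slice}. Since $U-t\to0$ at $\p N$ on the track of $M'$, the point $x'$ stays in a compact set. So does $x$, by Lemma \ref{causal}. Thus a positive supremum is attained.

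Suppose it is attained at $t>t_0$. A maximal geodesic $\gamma$ from $x$ to $x'$ is then orthogonal to both hypersurfaces. The second variation formula, summed over a parallel orthonormal frame, gives
$$H(x')-H(x)\le-\int\Ric(\gamma',\gamma')\le0.$$
The first variation in $t$ gives $H(x')-H(x)\ge\sigma$, a contradiction.

At $t=t_0$ we have $d(x,x')\le\sqrt{2n\ep}$ by Lemma \ref{distance}(ii). Letting $\sigma,\ep\to0$, we find that $M'_t$ misses $I^+(M_t)$. By symmetry it misses $I^-(M_t)$. Lemma \ref{slice} gives $M'_t\subset M_t$, and the reverse inclusion follows in the same way.
\end{proof}

\section{Gradient estimates and Dirichlet problem}

We use two results of Bernal and S\'anchez \cite{BeS1}\cite{BeS2}. A globally hyperbolic spacetime has a \emph{Cauchy temporal function}, namely a temporal function $\tau$ onto $\R$ whose level sets are Cauchy hypersurfaces; its gradient lines identify the spacetime with $\R\times\{\tau=0\}$. Moreover, $\tau$ can be chosen to vanish on a given compact acausal spacelike hypersurface with boundary.

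If $\tau$ is a Cauchy temporal function of the spacetime $I^+(q)$, then the sets $\{\tau\ge a\}$ are closed in $N$. Indeed, any $x\in\p I^+(q)$ lies in $I^-(x')$ for some $x'$ with $\tau(x')<a$. The same holds for the sets $\{\tau\le a\}$ in $I^-(q)$.

Let $M_t$ move with speed $S=H+f$. Then $D_t\nu=\na S$ and (see \cite{EH})
\begin{equation}\label{S}
(\p_t-\Delta)S=-\big(|h|^2+\Ric(\nu,\nu)-\nu(f)\big)S+f_t,
\end{equation}
where $f_t$ is the partial derivative of $f(p,t)$.

Let $\tau$ be temporal near a compact set $K$. Put $w=\nu(\tau)$ and $a=\sqrt{-\lan D\tau,D\tau\ran}$, so that $|\na\tau|^2=w^2-a^2$. In $K$, the vector $\nu$ and all unit tangent vectors have coordinate length $O(w)$. We have
\begin{equation}\label{dw}\aligned
\na_iw&=h_{ij}\na_j\tau+D^2\tau(e_i,\nu),\qquad
\p_tw=\lan\na S,\na\tau\ran+S\,D^2\tau(\nu,\nu),\\
\Delta w&=|h|^2w+\lan\na H,\na\tau\ran+H\,D^2\tau(\nu,\nu)+2h_{ij}D^2\tau(e_i,e_j)+O(w^3),
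\endaligned\end{equation}
where the last line uses the Codazzi equation. Therefore
\begin{equation}\label{logw}
(\p_t-\Delta)\log w\le-|h|^2+|\na\log w|^2+Cw(w+|h|),\qquad|(\p_t-\Delta)\tau|\le Cw^2.
\end{equation}
The constants depend on $g$, $\tau$ and the spatial $C^1$ norm of $f$ on $K$.

The next lemma is Bartnik's argument \cite{B1}, used for the flow in \cite{EH}\cite{E3}. What matters here is that it needs only a one-sided bound for $H$.

\begin{lemma}\label{point}
For each $C_1$ there is $\Lambda$ with the following property. Let $k=k(\tau)$ satisfy $|k'|\ge\Lambda$ and $-k''\le k'^2/\Lambda$. At a point of $K$ where $\na(\log w+k)=0$, $w\ge2a$ and $H\,\mathrm{sgn}\,k'\ge-C_1$, we have
$$(\p_t-\Delta)(\log w+k)\le-\frac{k'^2w^2}{2n}.$$
\end{lemma}

\begin{proof}
Take $e_1=\na\tau/|\na\tau|$. By \eqref{dw}, $h_{11}=-k'w+O(w)$. The assumption on $H$ gives $|H-h_{11}|\ge(|k'|-C)w$. Hence
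$$|h|^2\ge h_{11}^2+\frac{(H-h_{11})^2}{n-1}\ge\frac n{n-1}(|k'|-C)^2w^2.$$
By \eqref{logw}, for any $\ep>0$,
$$(\p_t-\Delta)(\log w+k)\le-(1-\ep)|h|^2+(1+\Lambda^{-1})k'^2w^2+C_\ep|k'|w^2.$$
Choose $\ep$ small and then $\Lambda$ large.
\end{proof}

\begin{lemma}\label{interior}
For $t\in[t_0,t_1]$, let $M_t\subset K$ be compact, with $\tau\ge0$ on $M_t$ and $\tau=0$ on its boundary. If $f=0$ and $H\ge-C_1$, then $w\,\tau^\mu\sqrt{t-t_0}\le C$. The constants $\mu$ and $C$ depend only on $g$ and $\tau$ on $K$, on $C_1$ and on $t_1-t_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{point} with $k=\mu\log\tau$ and $\mu$ large. At a positive maximum of $w\tau^\mu\sqrt{t-t_0}$, either $w\le2a$ or $k'^2w^2(t-t_0)\le n$.
\end{proof}

For $f=0$, Dirichlet problems of the following kind were studied by Ecker \cite{E2}\cite{E3}.

\begin{theorem}\label{Dirichlet}
Let $\Om$ be a compact domain in a slice, with smooth boundary $\Gamma$. Let $f\ge0$ be smooth on $N\times[t_0,\infty)$, zero near $\Gamma$, nondecreasing in $t$ and nonincreasing along future causal curves. Then there are achronal spacelike hypersurfaces $M_t$, $t\ge t_0$, with $M_{t_0}=\Om$ and $\p M_t=\Gamma$, which for $t>t_0$ move smoothly with speed
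\begin{equation}\label{lowH}
H+f\ge-\sqrt{\frac n{2(t-t_0)}}.
\end{equation}
They stay in a compact subset of $N$ which does not depend on $f$. Every inextendible timelike curve that meets $\Om$ meets $M_t$.
\end{theorem}

\begin{proof}
Let $\tau$ be a Cauchy temporal function of $N$ vanishing on $\Om$. Write $M_t$ as a graph over $\Om$ with zero initial and boundary values. The equation is quasilinear and parabolic on spacelike graphs. It has a short time solution which is smooth up to $\Gamma$ for $t>t_0$, and this solution continues as long as it stays in a compact set with $w$ bounded \cite[Chapters VIII, XII]{L}.

Extend the graph by zero outside $\Om$. A future timelike curve can cross the extended graph only from below to above, and an inextendible one must cross it. This gives achronality and the last assertion.

A function with spacelike gradient has no critical point on $M_t$. Hence $r$ is bounded on $M_t$ in terms of $\Gamma$. Fix a small $\kappa$ and a small $\rho_0<\min_\Gamma\rho$. Outside $\{\rho<\rho_0\}$, achronality and (A4) bound $|u|$ on $M_t$ in terms of $\Gamma$. On $M_t\cap\{\rho\le\rho_0\}$, both $u+\kappa\log\rho$ and $u+2\kappa\log\rho$ take their extrema where $\rho=\rho_0$, by Lemma \ref{barrier}. So $u$ and $\log\rho$ are bounded there. Thus $M_t$ stays in a fixed compact set $K$.

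On $\Gamma$ we have $S=0$. The bracket in \eqref{S} is nonnegative, so $S$ and $H$ are bounded on every bounded interval of existence $[t_0+\ep,t_1)$. Where $S<0$ we have $H\le S$, hence $|h|^2\ge S^2/n$ and $(\p_t-\Delta)S\ge-S^3/n$. This proves \eqref{lowH}.

It remains to bound $w$ on $[t_0+\ep,t_2]$, uniformly for $t_2<t_1$. Since $|H|$ is bounded, Lemma \ref{point} applies to both functions $\log w\pm\Lambda\tau$ for large $\Lambda$. So it suffices to bound one of them at a maximum on $\Gamma$. As in \cite{B1}, consider a point of $\Gamma\times[t_0+\ep,t_2]$ where $w$ is largest. If $w\le2a$ there, we are done. Otherwise let $e_1$ be the inward conormal, so that $\na\tau=\pm|\na\tau|e_1$. If $\vec H_\Gamma$ is the mean curvature vector of $\Gamma$, then $h_{11}=H+\lan\vec H_\Gamma,\nu\ran=O(w)$. By \eqref{dw}, $|e_1(\log w)|\le Cw$. For large $\Lambda$ and the matching sign, $e_1(\log w\pm\Lambda\tau)>0$. Since $\tau=0$ on $\Gamma$, this function does not take its maximum on $\Gamma$. Hence $w$ is bounded.
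\end{proof}

\section{Light rays and convergence of flows}

For $a\in\R$, the \emph{translate} of $(g,\vp)$ by $a$ consists of the pullback of $g$ under $(u,y)\mapsto(u+a,y)$ and the function $\vp(u+a,y)-a$. A flow is translated by shifting both $u$ and $t$. Every sequence of translates has a subsequence for which the metrics converge locally smoothly on $N\cup\sH$ and the boundary times converge locally uniformly. The limit is again an admissible spacetime with a boundary time. Here (A4) follows from the limit curve theorem, and the regular approximations of $\vp$ converge along a diagonal subsequence.

In the next lemma $(g_k,\vp_k)$ is a convergent sequence of translates, possibly constant. We denote its limit by $(g,\vp)$, and $U$ and $\ll$ refer to the limit.

\begin{lemma}\label{Converge}
Let $I$ be an open interval. Let $M^k_t$ be achronal spacelike hypersurfaces moving with speed $H+f_k$ in $(N,g_k)$. Suppose that, over each compact subset of $N\times I$ and for large $k$, the track is defined, closed and without boundary. Assume:

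{\rm(a)} $\vp_k-t\le\omega$ on $M^k_t$, for a fixed modulus $\omega$;

{\rm(b)} if $p\ll q$ and $U(q)<t$, then $(p,t)$ is not a limit point of the tracks;

{\rm(c)} $f_k$ satisfies \eqref{force}, and $H+f_k$ is bounded below uniformly in $k$ on compact time intervals;

{\rm(d)} for each $t$, the hypersurfaces $M^k_t$ meet a fixed compact set for large $k$.

\noindent Then a subsequence converges locally smoothly to a flow on $I$ with boundary time $\vp$. On its track $U>t$ and $\vp-t\le\omega$.
\end{lemma}

\begin{proof}
Pass to a subsequence whose tracks converge as closed sets to $\cM\subset N\times I$. By (a), $\vp-t\le\omega$ on $\cM$. By (b) and Lemma \ref{U}(i), $u-t$ is also bounded below on $\cM$.

\emph{Step 1: $U>t$ on $\cM$.} Suppose that $(x,t_1)\in\cM$ and $U(x)\le t_1$. Let $\gamma$ be a minimizer from $x$, so that $U\le t_1$ on $\gamma$. By (b) and Lemma \ref{U}(iii), $x\notin I^-(\gamma)$. Thus $\gamma$ is a null geodesic. Extend it maximally to the past. Then $u\to-\infty$ along it, so there is an earliest point $x_0$ of $\gamma$ with $(x_0,t_1)\in\cM$.

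Take $x_1\in\gamma$ slightly after $x_0$. For $p$ near $x_0$, let $\Theta_0(p)$ be the number $\sigma$ for which $p$ lies on the past light cone of $x_1^\sigma$. This is a smooth function with past-pointing null gradient. It vanishes on $\gamma$, and $D\Theta_0$ is tangent to $\gamma$. By Lemma \ref{U}(iii), $U(x_1^\sigma)\le t_1+\sigma/C$ for small $\sigma<0$. So (b) gives
\begin{equation}\label{cone}
\Theta_0+C|t-t_1|\ge0\qquad\text{on }\cM\text{ near }(x_0,t_1).
\end{equation}

Take a hypersurface through $x_0$ transversal to $\gamma$, with coordinates $z$ centered at $x_0$. By the method of characteristics, solve $\lan D\Theta,D\Theta\ran=0$ near $x_0$, with $\Theta=\Theta_0+|z|^2$ on this hypersurface and $D\Theta=D\Theta_0$ at $x_0$. The difference $\Theta-\Theta_0$ is constant along the integral curves of $D\Theta+D\Theta_0$. Hence it is nonnegative and vanishes only on the integral curve through $x_0$. On that curve $D\Theta=D\Theta_0$, so the curve is $\gamma$.

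Fix a small compact neighborhood $B$ of $(x_0,t_1)$. By \eqref{cone}, $\Theta+2C|t-t_1|\ge0$ on $\cM\cap B$. Equality holds only if $t=t_1$ and the point lies on $\gamma$. By the choice of $x_0$, such a point is either $x_0$ or has $s>s(x_0)$. Put
$$\Psi=\Theta+\ep\big(1-e^{-\Lambda(s-s(x_0))}\big).$$
For fixed $\Lambda$ and small $\ep>0$, compactness shows that $\Psi+2C|t-t_1|$ is positive on $\cM\cap\p B$. It vanishes at $(x_0,t_1)$. So for large $k$ it has an interior minimum on the track of $M^k$ in $B$.

Let $\alpha=-\lan D\Theta,Ds\ran>0$. Then
$$-\lan D\Psi,D\Psi\ran=\ep\Lambda e^{-\Lambda(s-s(x_0))}\big(2\alpha+O(\ep)\big),$$
where the error is $O(\ep)$ in $C^1$. Thus $\Psi$ is temporal, and by \eqref{L}
$$\cL\Psi\to\Box\Theta-\tfrac12D\Theta(\log\alpha)-\tfrac12\Lambda\alpha\qquad\text{uniformly on }B\text{ as }\ep\to0.$$
Choose $\Lambda$ large, then $\ep$ small, and then $k$ large. In the metric $g_k$ we get $\cL\Psi<-2C$ on $B$. But at the minimum, \eqref{heat} and $f_k\ge0$ give
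$$2C\ge(\p_t-\Delta)\Psi\ge-\cL\Psi.$$
This contradiction proves Step 1.

\emph{Step 2: regularity.} Let $(x,t_1)\in\cM$. By Step 1 and lower semicontinuity, there are $q\ll x$ and $\ep>0$ with $U(q)>t_1+2\ep$ and $J=[t_1-\ep,t_1+\ep]\subset I$. Let $\tau$ be a Cauchy temporal function of $I^+(q)$ with $\tau(x)>0$, and put $Y=\{\tau\ge0\}$. On $Y\times J$ we have $U-t>\ep$, so $f_k=0$ there. On $\cM$ we have $U-t\le\omega_0+\omega$. Hence $\cM\cap(Y\times J)$ is compact.

Choose a compact set $K\subset N$ whose interior contains the projection of $\cM\cap(Y\times J)$. For large $k$ and $t\in J$, $M^k_t$ misses $Y\cap\p K$. So Lemma \ref{interior} applies to $M^k_t\cap Y\cap K$, and bounds $w$ near $(x,t_1)$ independently of $k$.

By \eqref{heat}, the coordinate functions now satisfy $|(\p_t-\Delta)x^a|\le C$ near $(x,t_1)$. So the hypersurfaces move by $O(\sqrt\sigma)$ in time $\sigma$. Being achronal, they are graphs of single functions in a fixed neighborhood of $(x,t_1)$. These functions have bounded gradient and solve uniformly parabolic quasilinear equations. The interior estimates of \cite{L} give smooth convergence.

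The limit hypersurfaces are closed, achronal, and nonempty by (d). On them $-\omega_0\le\vp-t\le\omega$. So they form a flow with boundary time $\vp$.
\end{proof}

Let $-\infty\le t_0<\infty$. We say that a flow on $(t_0,\infty)$ is \emph{controlled} by the modulus $\omega$ if
$$|\vp-t|\le\omega\qquad\text{and}\qquad H\ge-\sqrt{\frac n{2(t-t_0)}}$$
on its track. For $t_0=-\infty$ the second condition means $H\ge0$.

\begin{corollary}\label{limit}
Let $M^k$ be flows on $(t_0^k,\infty)$, controlled by one modulus, and let $t_k-t^k_0\to\infty$. Then a subsequence of their translates by $t_k$ converges locally smoothly to a controlled flow on $\R$ in a limit spacetime.
\end{corollary}

\begin{proof}
Conditions (a) and (c) are clear, and (d) follows from Lemma \ref{slice}. For (b), let $p\ll q$ and $U(q)<t$ in the limit spacetime. Let $U_k$ be the retarded times of the translates. They all satisfy Lemma \ref{U}(i) with the same $\omega_0$. Far along a minimizer from $q$ there is $q'$ with $\vp(q')+\omega_0(q')<t$. For large $k$ and $(p',t')$ near $(p,t)$, we have $p'\ll q'$ in $g_k$, and so $U_k(p')\le U_k(q')<t'$. By Lemma \ref{slice}, $(p',t')$ is not on the translated track.
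\end{proof}

\section{Eternal spacelike mean curvature flows}

\begin{theorem}\label{exist}
For every modulus $\omega_1$ there is a modulus $\omega$ with the following property. Let $t_0\in\R$, and let $M$ be a slice on which $\vp-t_0\le\omega_1$. Then there is a flow on $(t_0,\infty)$ with boundary time $\vp$, controlled by $\omega$, on whose track $U>t$. If $M$ spans $\{\vp=t_0\}$, this flow extends to $[t_0,\infty)$ with initial slice $M$.
\end{theorem}

\begin{proof}
\emph{Step 1: approximation.} Let $(q_i,t_i)_{i\ge1}$ be dense in $\{(q,t)\mid t>t_0,\ U(q)<t\}$. Let $\tau_i$ be a Cauchy temporal function of $I^-(q_i)$. Exhaust $M$ by smooth compact domains $\Om_k$ whose interiors contain the compact sets $M\cap J^-(q_i)$, $i\le k$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put
$$f_k=\Lambda_k\sum_{i\le k}\chi(k+1-\tau_i)\,\chi\big(k(t-t_i)\big),$$
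where the $i$-th term is zero outside $I^-(q_i)$. This function satisfies \eqref{force} and the hypotheses of Theorem \ref{Dirichlet}. Let $M^k_t$ be the solution starting from $\Om_k$.

Let $i\le k$ and $t\ge t_i+1/k$. At a minimum of $\tau_i$ on $M^k_t\cap\{\tau_i\le k\}$, \eqref{heat} gives
$$\p_t\tau_i\ge\Lambda_k\sqrt{-\lan D\tau_i,D\tau_i\ran}-\cL\tau_i.$$
These minima lie in a compact subset of $I^-(q_i)$ which does not depend on $\Lambda_k$. So we can choose $\Lambda_k$ so large that
\begin{equation}\label{push}
M^k_t\cap\{\tau_i<k\}=\emptyset\qquad\text{for }i\le k,\ t\ge t_i+2/k.
\end{equation}
If $p\ll q$, $U(q)<t$ and $t>t_0$, then $p\ll q_i$ and $t_i<t$ for some $i$. Hence \eqref{push} gives condition (b) of Lemma \ref{Converge}. It also shows that $M^k_t$ misses $J^-(p)$ for large $k$. Condition (c) follows from \eqref{lowH}.

\emph{Step 2: the height estimate.} Fix $y_0\in\Si$. By (A3) and (A4), there are $T,c>0$ with $d((u,y_0),(u+T,y_0))\ge c$ for all $u$. Put
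$$z_j=(t_0+A_1+jT,y_0),\qquad I_j=[t_0+jT,t_0+(j+1)T],\qquad j\ge0.$$
By Lemma \ref{U}(i), we can choose $A_1$, independent of $t_0$, so that $U(z_j)>\max I_j$ and $U(z_0)>\sup_MU$. In particular $M$ misses $J^+(z_j)$.

Let $\lambda_j$ be the maximum of $d(z_j,\cdot)$ on the hypersurfaces $M^k_t$, $t\in I_j$. Lemma \ref{distance}(i) and the reverse triangle inequality give
$$\lambda_0^2\le2nT,\qquad\lambda_{j+1}^2\le(\lambda_j-c)_+^2+2nT.$$
By induction, $\lambda_j\le\lambda_*=c+nT/c$ for all $j$. Fix an integer $m>\lambda_*/c$. Then $M^k_t$ misses $J^+(z_{j+m})$ for $t\in I_j$. By (A4), for every compact $K\subset\Si$,
\begin{equation}\label{height}
\vp-t\le C(K)\qquad\text{on }M^k_t\cap(\R\times K).
\end{equation}

Apply Lemma \ref{collar} in one fixed collar, using \eqref{height} on its inner boundary. We get $\vp-t\le A$ on all of $M^k_t$, for some $A\ge A_0$. Now let $\ep>0$. Take a regular $\psi$ with $|\psi-\vp|\le\ep$, and apply Lemma \ref{barrier} with this $A$, in a collar where $\omega_1\le\ep$. Lemma \ref{collar} gives $\vp-t\le b+3\ep$ in that collar. Since $\ep$ is arbitrary, condition (a) holds with a modulus independent of $k$, $t$ and $t_0$.

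By (A4), some timelike curve through $\Om_1$ stays in a set $\R\times K$, with $u$ ranging over $\R$. It meets every $M^k_t$. At the intersection point, $u$ is bounded above by \eqref{height} and bounded below, for large $k$, by Step 1. This is condition (d). Lemma \ref{Converge} now yields a flow on $(t_0,\infty)$ with $U>t$. Near its track $f_k=0$, so it is controlled by \eqref{lowH}.

\emph{Step 3: the initial condition.} Suppose that $M$ spans $\{\vp=t_0\}$. For $q\in M$, Lemma \ref{distance}(ii) gives $d(\cdot,q)^2\le2n(t-t_0)$ on $M^k_t$. For $q\in I^+(M)$ we have $U(q)>t_0$, by Lemmas \ref{slice} and \ref{U}(iii). So Lemma \ref{distance}(i) gives $d(q,\cdot)^2\le2n(t-t_0)$ on $M^k_t$ for $t<U(q)$. Both bounds pass to the limit flow. Hence its limit points as $t\to t_0$ lie neither in $I^-(M)$ nor in $I^+(M)$, and so they lie in $M$.
\end{proof}

\begin{lemma}\label{foliate}
A controlled flow on $\R$ has $H>0$ and consists of the level sets of a smooth temporal function $\cT$ on $N$.
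\end{lemma}

\begin{proof}
Suppose that $H(p,t_1)=0$. Consider the set of $t\le t_1$ such that $p\in M_{t'}$ and $H(p,t')=0$ for all $t'\in[t,t_1]$. It is closed, since the track is closed. It is open in $(-\infty,t_1]$, by the strong maximum principle for \eqref{S}. So $p\in M_t$ for all $t\le t_1$, which contradicts the bound on $\vp-t$.

Since $H>0$, the projection of the track to $N$ is a local diffeomorphism. It is proper, so it is a finite covering. Its fibers are ordered by $t$. Thus the track is the union of the graphs of temporal functions $\cT_1<\dots<\cT_m$, with $\cT_i-u$ bounded. A timelike curve on which $u$ ranges over $\R$ meets each of the disjoint sets $\{\cT_i=0\}\subset M_0$. As $M_0$ is achronal, $m=1$.
\end{proof}

\begin{lemma}\label{comp}
Let $\cT$ be as in Lemma \ref{foliate}. Let $M'_t$ be a controlled flow with boundary time $\vp'$, and put $a_0=\sup|\vp-\vp'|$. Then $\limsup_{t\to\infty}\sup_{M'_t}|\cT-t|\le a_0$. If $M'_t$ is defined and controlled on $\R$, then $|\cT-t|\le a_0$ on its whole track.
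\end{lemma}

\begin{proof}
Put $v=\cT-t$ on the track of $M'$. Then $|v|\le a_0+\omega$ for some modulus $\omega$. Let $a=\limsup_{t\to\infty}\sup_{M'_t}v$ in the first case, and $a=\sup v$ in the second. Suppose that $a>a_0$. Choose $(p_k,t_k)$ on the track with $v\to a$, and with $t_k\to\infty$ in the first case. The points $y(p_k)$ stay in a compact subset of $\Si$, and $u(p_k)-t_k$ is bounded.

Translate both flows by $t_k$ and apply Corollary \ref{limit}. By Lemma \ref{foliate}, the first limit is given by a temporal function $\cT_\infty$. Since the tracks converge, $\cT_\infty$ is the locally uniform limit of the translates of $\cT$. On the second limit $M^\infty_t$ we have $\cT_\infty-t\le a$, with equality at some point of $M^\infty_0$.

So $M^\infty_t$ lies on one side of the flow $\{\cT_\infty=t+a\}$ and touches it at $t=0$. Near a touching point both flows are graphs which solve the same parabolic equation. By the strong maximum principle, the set $M^\infty_0\cap\{\cT_\infty=a\}$ is open in $M^\infty_0$. It is compact, because $\omega\ge a-a_0$ on it. This contradicts Lemma \ref{slice}. The same argument applies to $-v$.
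\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C=\sup|G-\vp|$. On the slice $\{G=-k-C\}$ we have $\vp\le-k$. Theorem \ref{exist}, with $\omega_1=0$, gives flows on $(-k,\infty)$ controlled by one modulus. Corollary \ref{limit}, with $t_k=0$, gives a controlled flow on $\R$ in $(N,g)$ itself. Lemma \ref{foliate} provides $\cT$, and $|\cT-\vp|\le\omega$.

Now let $M'_t$ be any flow on $\R$ with boundary time $\vp$ and with $u-t$ bounded. For each $t_0$, it agrees on $[t_0,\infty)$ with the flow of Theorem \ref{exist} that starts from $M'_{t_0}$, by Lemma \ref{unique}. Hence $U>t$ on its track, and $t_0\to-\infty$ gives $H\ge0$. Apply Lemma \ref{collar} with $A\ge\sup(\vp-t)$ and $a=0$, and let $t_0\to-\infty$. We get $\vp-t\le b+2\ep$ in the collar. So $M'_t$ is controlled. Lemma \ref{comp} now gives $M'_t\subset M_t$, and equality follows by symmetry. The same lemma gives the estimate for $\cT-\cT'$.
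\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
On $M'_0$ we have $\vp\le\omega_1$ for some modulus $\omega_1$. Existence follows from Theorem \ref{exist}, uniqueness from Lemma \ref{unique}, and convergence from Lemma \ref{comp}.
\end{proof}

\section{An application to translating solitons}

\begin{proof}[Proof of Theorem \ref{soliton}]
Since $\p_u$ is a Killing field, $Z$ projects to a vector field on $\p\overline\Si$. This field vanishes on the components belonging to $\sI$, and its flow preserves $F$. Approximate $F$ uniformly by smooth functions, and average these along the flow for unit time. The resulting functions satisfy $F_j\to F$ and $ZF_j\to0$ uniformly. As $\inf Zu>0$, the function $\vp=u-F$ is a boundary time.

The pair $(g,\vp)$ equals all its translates. By the uniqueness in Theorem \ref{main}, $\cT(u+a,y)=\cT(u,y)+a$. So $M_t$ is the translate of $M_0$ by $t$. Its normal speed is $-\lan\nu,\p_u\ran$, and \eqref{tsl} follows.

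Conversely, let a slice span $\{u=F\}$ and solve \eqref{tsl}. Its translates form a flow on $\R$ with boundary time $\vp$ and with $u-t$ bounded. Hence this slice is $M_0$. The last assertion follows from Theorem \ref{stable}.
\end{proof}

Solitons also describe the foliation of a spacetime which is stationary only in the limit, such as a black hole exterior which settles down to Kerr.

\begin{corollary}
Suppose that the translates of $(g,\vp)$ by $a$ converge to $(g_\infty,u-F(y))$ as $a\to\infty$. Then for every flow $(M'_t)_{t\ge0}$ with boundary time $\vp$, the hypersurfaces $M'_t$, shifted by $-t$ in $u$, converge locally smoothly to the translating soliton of $g_\infty$ spanning $\{u=F\}$.
\end{corollary}

\begin{proof}
The limit pair is invariant under translations. As in the preceding proof, its flow from Theorem \ref{main} consists of the translates of a soliton. By Lemma \ref{unique} and Theorem \ref{exist}, $M'_t$ is controlled. By Corollary \ref{limit} and Theorem \ref{main}, every sequence of its translates by $a_k\to\infty$ has a subsequence converging to that flow.
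\end{proof}

Finally we show that the leaves are almost null, as they are in Minkowski space. No Killing field is needed here.

\begin{proposition}
Suppose that $\lan Du,Du\ran=0$ for large $r$ in one end, and that $\vp=u$ on the corresponding component of $\sI$. Then for every $\kappa\in(0,2)$ there is $C$ such that
$$0<u-\cT\le Ce^{-\kappa r}$$
for large $r$ in this end, uniformly in $u$.
\end{proposition}

\begin{proof}
The integral curves of $-Du=L+o(1)$ are null and run to $\sI$ with $u$ constant. Hence $\cT<U\le u$.

Put $b=\ep e^{-\kappa(r-R)}$ and $\Psi=u-b$ for $r\ge R$. As $R\to\infty$, we have $W=2\kappa b\,(1+O_1(\ep)+o_1(1))$, $D\Psi=-L+O(\ep)+o(1)$ and $\Box\Psi=O(\ep)+o(1)$. So
$$\cL\Psi=-\frac\kappa2+O(\ep)+o(1).$$
Fix $\ep$ small. Then take $R$ so large that $\cL\Psi\ge-1+c$ with $c>0$, and that $u-\cT\le\ep$ on $\{r=R\}$. As in Lemma \ref{collar}, a positive maximum of $\Psi-t$ on $M_t\cap\{r\ge R\}$ decreases at a rate of at least $c$. Since $\Psi-t$ is bounded on the track over $\R$, it is nonpositive.
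\end{proof}

\section{Appendix: Kerr--Newman exteriors are admissible}

Let $(\tilde t,r,\vartheta,\phi)$ be Boyer--Lindquist coordinates, with parameters $m>0$ and $a^2+e^2\le m^2$. Put
$$P=2mr-e^2,\qquad Q=r^2+a^2-P,\qquad\varrho^2=r^2+a^2\cos^2\vartheta.$$
The exterior is $\{r>r_+\}$, where $r_+$ is the largest root of $Q$. Let $\zeta(r)\in[-1,1]$ be smooth, equal to $1$ near $r_+$ and equal to $-1$ for large $r$. Define
$$s=\tilde t+\int\frac{\zeta P}Q\,dr,\qquad\tilde\phi=\phi+\int\frac{\zeta a}Q\,dr,\qquad u=s-\hat r,$$
where $\hat r(r)\ge0$ vanishes near $r_+$ and equals $r$ for large $r$. We use $(r,\vartheta,\tilde\phi)$ as coordinates on $\Si$. Then $\p_u$ is the stationary Killing field.

Near $r_+$, the function $s+r$ is the advanced time of the ingoing Kerr coordinates. So $g$ is smooth up to the future horizon, and (A2) holds with $\rho=r-r_+$. For large $r$, $(u,r,\vartheta,\tilde\phi)$ are the outgoing Kerr coordinates. There $g-\eta=O_1(r^{-1})$ and $L$ is a principal null direction, so (A1) holds with $\delta=\frac12$. Condition (A3) follows from stationarity and
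$$\varrho^2\lan Ds,Ds\ran=-\frac{(r^2+a^2)^2-\zeta^2P^2}Q+a^2\sin^2\vartheta\le-\varrho^2-P<0.$$

In the exterior,
$$g=-\alpha^2d\tilde t^2+g_{\phi\phi}(d\phi-\varpi\,d\tilde t)^2+\varrho^2(Q^{-1}dr^2+d\vartheta^2),$$
with $\alpha>0$ and coefficients depending only on $(r,\vartheta)$. In a compact shell, a causal curve can first move to any $(r,\vartheta)$ while keeping $d\phi=\varpi\,d\tilde t$. It can then reach any angle $\phi$ at any time that is later by a fixed amount or more. This is (A4). Finally, (A5) holds for every solution of the Einstein--Maxwell equations with zero cosmological constant.

\end{document}
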